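\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\home}{x_{\mathrm{home}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}

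\title{The Exact Threshold for Finding Home with Unreliable Movements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent on the infinite square grid tries to reach home by executing a predetermined sequence of moves, each of which is replaced by a random move with probability $p$. Martinsson and Uitto showed that a finite expected hitting time is achievable below a threshold $p^*$ and impossible above it. They located $p^*$ between $0.01139\ldots$ and $0.6554\ldots$ and asked for its value.

We answer this question: $p^*=0.05398\ldots$ is the root of an explicit equation. One deterministic sequence of moves succeeds for every $p<p^*$ and every location of home, and no sequence succeeds at $p^*$ itself. More generally, for every $0<p<1$ we determine the optimal tail of the hitting time up to a constant factor. If home is at distance $D$, this tail is of order $(D/(D+t))^{\alpha(p)}$, for an explicit exponent $\alpha(p)$.
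\end{abstract}

\section{Introduction}
We consider the navigation problem of Martinsson and Uitto~\cite{MU}. An agent starts at the origin of $\Z^2$ and has to reach a cell $\home\ne0$. She receives all of her instructions in advance, and she gets no feedback before she is home. Some of her steps go wrong, so her position becomes more and more uncertain. The question is how fast good instructions can bring her home regardless.

\begin{definition}[\cite{MU}]
A sequence of \emph{instructions} is a nearest-neighbour walk $(x_t)_{t\ge0}$ in $\Z^2$ with $x_0=0$. The associated \emph{guided random walk} $(X_t)_{t\ge0}$ starts at $0$ and has independent steps. With probability $1-p$, the step $X_{t+1}-X_t$ equals $x_{t+1}-x_t$. Otherwise it is uniform on the four unit vectors. We write $T=\inf\{t:X_t=\home\}$ and $D=\|\home\|_1$.
\end{definition}

It is shown in~\cite{MU} that $\E[T]<\infty$ is achievable for $p<0.01139\ldots$ and impossible for $p>0.7805\ldots$, and that a computer calculation lowers the second number to $0.6554\ldots$. Determining the threshold is posed there as an open problem. We are not aware of any later improvement of these bounds.

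\paragraph{Some Notation.}
The variance of a step is $\sigma_1^2=p(3-2p)/2$ along the instructed direction and $\sigma_2^2=p/2$ across it. Let $\gamma=\gamma(p)$ be the probability that an agent who is always told to go east never returns to her starting cell. Counting closed walks gives
\begin{equation}\label{eq:gamma}
\frac1{\gamma(p)}=\sum_{i,j\ge0}\frac{(2i+2j)!}{i!^2\,j!^2}\Bigl(\frac{p(4-3p)}{16}\Bigr)^i\Bigl(\frac{p^2}{16}\Bigr)^j .
\end{equation}
For $\alpha>0$, let $f(s)=U(-\alpha,1,s)$ be Tricomi's confluent hypergeometric function, that is, the solution of $sf''+(1-s)f'+\alpha f=0$ with $f(s)\sim s^\alpha$ as $s\to\infty$. Let $s_\alpha$ be the largest positive root of $2f'=f$, and put
\[
\kappa(\alpha)=\pi s_\alpha\bigl(2\alpha+1-s_\alpha/4\bigr).
\]
We will see that $\kappa$ is an increasing bijection of $(0,\infty)$. For $0<p<1$, we define $\alpha(p)$ by
\begin{equation}\label{eq:alpha}
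\kappa(\alpha(p))=\frac{\gamma}{\sigma_1\sigma_2}=\frac{2\gamma(p)}{p\sqrt{3-2p}} .
\end{equation}

\paragraph{Contributions and Technical Challenges.}
Our first result gives the optimal tail of $T$ for every error probability.

\begin{thm}\label{thm:tail}
For every $0<p<1$ there are constants $c,C>0$ such that the following holds for every $\home\neq0$.
\begin{enumerate}[(a)]
\item Every sequence of instructions satisfies $\Pr(T>t)\ge c\,\bigl(\frac D{D+t}\bigr)^{\alpha(p)}$ for all $t\ge0$.
\item Some sequence of instructions satisfies $\Pr(T>t)\le C\,\bigl(\frac D{D+t}\bigr)^{\alpha(p)}$ for all $t\ge0$.
\end{enumerate}
In particular, for $q>0$, one can achieve $\E[T^q]<\infty$ if and only if $q<\alpha(p)$.
\end{thm}
\begin{proof}
Part (a) is Proposition~\ref{prop:lower} and part (b) is Proposition~\ref{prop:upper}.
\end{proof}

The special function is elementary when $\alpha=1$, which leads to the threshold.

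\begin{thm}\label{thm:threshold}
Let $p^*=0.05398\ldots$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:pstar}
\gamma(p)=\frac{27\pi}{8}\,p\sqrt{3-2p}.
\end{equation}
If $p\ge p^*$, then $\E[T]=\infty$ for every $\home\ne0$ and every sequence of instructions. Conversely, there is one deterministic sequence of instructions for which $\E[T]<\infty$ for all $p<p^*$ and all $\home$.
\end{thm}
\begin{proof}
For $\alpha=1$ we have $f(s)=s-1$, so $s_1=3$ and $\kappa(1)=27\pi/4$. Thus \eqref{eq:pstar} says that $\alpha(p)=1$. By Lemma~\ref{lem:straight} and Proposition~\ref{prop:profile}, $\alpha(p)$ is continuous and strictly decreasing. At $p=0.05398$ and $p=0.05399$, the series \eqref{eq:gamma} gives $0.97334<\gamma<0.97336$, while the right-hand side of \eqref{eq:pstar} equals $0.97332\ldots$ and $0.97350\ldots$, respectively. This locates $p^*$. Theorem~\ref{thm:tail}(a) covers $p^*\le p<1$, and for $p=1$ the walk is the null-recurrent simple random walk. The converse is Proposition~\ref{prop:universal}.
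\end{proof}

\begin{mdframed}[backgroundcolor=gray!20,topline=false,rightline=false,leftline=false,bottomline=false]
\textbf{The Phase Transition:}

\noindent For fixed $p<p^*=0.05398\ldots$, the optimal expected time to reach a home at distance $D$ is $\Theta(D)$. For $p\ge p^*$, it is infinite.
\end{mdframed}

The intuition is as follows. At time $t$, the agent's position is uncertain on the scale $\sqrt t$, and the instructions can cross a region of this size in a negligible fraction of the time $t$. They can therefore distribute their search effort over the region at will. The total effort is limited, since the agent sees at most about $\gamma$ new cells per step. After rescaling, we have to choose a killing rate of given integral that maximizes the principal eigenvalue of an Ornstein--Uhlenbeck operator. Equation~\eqref{eq:alpha} is the solution of this problem.

There are two main challenges in showing that nothing better is possible. First, the instructions influence the covariance of the noise, and they may change it over time. Second, a carefully planned sweep beats independent random probes, because it avoids searching the same place twice. A relative advantage of order $1/\ln t$ would already change the tail by a power of $\ln t$, which could decide the case $p=p^*$. We use an isoperimetric argument across many time scales to bound the advantage by $O((\ln t)^{-5/4})$.

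\subsection{Related Work}
The closest work is~\cite{MU}, which also surveys the literature on graph exploration. We use three of its ideas: that repeated visits make a search less efficient, that return probabilities can be bounded by conditioning on the faulty steps, and that one should search in phases consisting mostly of horizontal moves. A phase transition for search with a different kind of noise, on trees, was found by Boczkowski, Feige, Korman and Rodeh~\cite{BFKR}.

Distributing an arbitrarily divisible effort in the search for a moving target is a classical topic in operations research, see for instance Brown~\cite{Brown}. Maximizing a principal eigenvalue over potentials of given integral was studied by Harrell~\cite{Harrell} and Egnell~\cite{Egnell}, see also~\cite{BGRV}. From this literature we take the principle that the optimal potential is supported where the ground state is maximal. For symmetric random walks among moving traps, the Pascal principle identifies standing still as the least efficient way to meet a trap~\cite{DGRS}. Our question concerns the most efficient way.

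Our impossibility proof uses the standard entropy method for lower bounds in large deviations, as in the work of Donsker and Varadhan~\cite{DV}. The interface estimate in Proposition~\ref{prop:crowd} is a variant of the argument of Modica and Mortola~\cite{MM}.

\paragraph{Paper's Organization.}
Section~\ref{sec:exp} collects the facts behind the definition of $\alpha(p)$. Section~\ref{sec:lower} proves the impossibility result, and Section~\ref{sec:upper} gives the matching strategy.

\section{The Ingredients of the Exponent}\label{sec:exp}
Fix $0<p<1$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, may change from line to line. They may depend on $p$, but not on the instructions or on $\home$. Put
\[
S_t=X_t-(1-p)x_t,\qquad z_t=\home-(1-p)x_t .
\]
Then $S$ has independent centred steps, and the agent is home exactly when $S_t=z_t$. We let the walk continue after time $T$. A time $t$ is \emph{live} if $t\equiv D\pmod 2$, and home can only be visited at live times. By parity, $S_t$ lies in a translate of the lattice $\{v\in\Z^2:v_1+v_2\text{ even}\}$. We call the points of this translate \emph{admissible}, and we use the same word for increments.

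\subsection{Step 1: A Local Limit Theorem}
For $s<t$, write $P_{s,t}(w)=\Pr(S_t-S_s=w)$, and let $\Sigma_{s,t}$ be the covariance matrix of $S_t-S_s$. The matrix $\Sigma_{s,t}/(t-s)$ is a convex combination of $\diag(\sigma_1^2,\sigma_2^2)$ and $\diag(\sigma_2^2,\sigma_1^2)$. Hence
\begin{equation}\label{eq:det}
\sqrt{\det\Sigma_{s,t}}\ge(t-s)\sigma_1\sigma_2 .
\end{equation}
Let $\cN_\Sigma$ denote the centred Gaussian density with covariance $\Sigma$.

\begin{lemma}\label{lem:llt}
Let $n=t-s$. Then $P_{s,t}\le C/n$ and $\Pr(|S_t-S_s|\ge r)\le4e^{-r^2/(4n)}$. For admissible $w$ with $|w|\le n^{0.6}$,
\[
P_{s,t}(w)=2\,\cN_{\Sigma_{s,t}}(w)\bigl(1+O(n^{-1/2}+|w|^3/n^2)\bigr).
\]
\end{lemma}
\begin{proof}
The first bound is~\cite[Proposition 2.1]{MU}, and the second is Hoeffding's inequality. For the third, let $\ell(\theta)=\ln\E e^{\theta\cdot(S_t-S_s)}$. For large $n$ there is $\theta=O(|w|/n)$ with $\nabla\ell(\theta)=w$, and then $\ell(\theta)-\theta\cdot w=-\frac12w\cdot\Sigma_{s,t}^{-1}w+O(|w|^3/n^2)$. Now $P_{s,t}(w)$ is $e^{\ell(\theta)-\theta\cdot w}$ times the probability of $w$ when every step is exponentially tilted by $\theta$. The tilted sum has mean $w$ and covariance $\Sigma_{s,t}+O(|w|)$. Each tilted step gives probability at least $c$ to all four directions. So its characteristic function has modulus at most $e^{-cd^2}$, where $d$ is the distance to $\{(0,0),(\pi,\pi)\}$ on the torus. Fourier inversion, with a third-order expansion at these two points, shows that the tilted probability is $2\cN_{\Sigma_{s,t}}(0)(1+O(n^{-1/2}+|w|/n))$.
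\end{proof}

\subsection{Step 2: Straight Lines Return Least Often}
Let $K(n)$ be the probability that $X_n=0$ when all instructions are equal. Then $K(n)\le Ce^{-cn}$, locally uniformly in $p$, and $\sum_{n\ge0}K(n)=1/\gamma$. In particular, $\gamma$ is continuous. For arbitrary instructions, define the escape probabilities
\[
k_s^m=\Pr(X_t\ne X_s\text{ for all }s<t\le s+m).
\]

\begin{lemma}\label{lem:straight}
All instructions satisfy $\Pr(X_{s+n}=X_s)\ge K(n)$. The function $\gamma(p)$ is non-increasing. If $N$ is even, the sum of $k_s^m$ over the live times among $N$ consecutive times is at most $\gamma N/2+m+CNe^{-cm}$.
\end{lemma}
\begin{proof}
We may assume that $n$ is even. As in~\cite[Proposition 2.3]{MU}, condition on which steps are faulty. Suppose that there are $r$ of them and that the other steps sum to $(a,b)$. In coordinates rotated by $45^\circ$, the two components of a faulty step are independent. So the probability of a return is
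\[
4^{-r}\binom r{(r+a+b)/2}\binom r{(r+a-b)/2}.
\]
As $|a\pm b|\le n-r$, this is smallest for $(a,b)=(n-r,0)$, which proves the first statement. A walk with error probability $p'>p$ is a walk with error probability $p$ and random instructions. Hence $K(n)$ is non-decreasing in $p$, which proves the second statement. Finally, decomposing by the last visit to $X_s$ in $[s,s+m]$ gives $1\ge\sum_{j=0}^mK(j)k^m_{s+j}$. Summing over the live times $s$ gives $N/2\ge\bigl(\sum_{j\le m}K(j)\bigr)\bigl(\sum_sk_s^m-m\bigr)$.
\end{proof}

\subsection{Step 3: The Search Profile}
We use the following standard facts about $f(s)=U(-\alpha,1,s)$, see~\cite[Chapter 13]{NIST}. It is smooth in $(\alpha,s)\in\R\times(0,\infty)$, it is identically $1$ when $\alpha=0$, and $f^{(j)}(s)=O(s^{\alpha-j})$ as $s\to\infty$. For $u\in\R^2$, write $s=|u|^2/2$ and define
\[
\varphi(u)=\begin{cases}e^{s/2},&s\le s_\alpha,\\ e^{s_\alpha/2}f(s)/f(s_\alpha),&s>s_\alpha,\end{cases}
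\qquad
V(u)=\Bigl(\alpha+\frac12-\frac s4\Bigr)\one_{s\le s_\alpha}.
\]
Let $\rho$ be the probability density proportional to $\varphi(u)^2e^{-|u|^2/2}$, and let $\rho_{\max}$ be its maximum. We call $\{s=s_\alpha\}$ the \emph{rim}. The function $V$ will be the optimal distribution of the search effort.

\begin{proposition}\label{prop:profile}
The root $s_\alpha$ exists, $V\ge0$, $\int V=\kappa(\alpha)$, and $\kappa$ is an increasing bijection of $(0,\infty)$. The function $\varphi$ is $C^1$ and of order $(1+|u|)^{2\alpha}$. Off the rim, it satisfies $|\nabla^j\varphi|\le C(1+|u|)^{-j}\varphi$ for $j\le3$, and
\begin{equation}\label{eq:pde}
\tfrac12\Delta\varphi-\tfrac12u\cdot\nabla\varphi+\alpha\varphi=V\varphi .
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\tfrac12\int|\nabla\ln\varphi|^2\rho=\alpha-\kappa(\alpha)\rho_{\max}.
\end{equation}
\end{proposition}
\begin{proof}
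The function $\psi=e^{-s/2}f$ solves $(s\psi')'=(s/4-1/2-\alpha)\psi$. Integrating from infinity shows that $\psi>0>\psi'$ on $[4\alpha+2,\infty)$. Suppose that $\psi'$ has no positive zero. Then $f>0$ on $(0,\infty)$, and so $se^{-s}f'(s)=\alpha\int_s^\infty e^{-r}f(r)\,dr\ge c$ for $s\le1$. This forces $f(s)\to-\infty$ as $s\to0$, a contradiction. So $s_\alpha$, which is the largest zero of $\psi'$, exists and lies in $(0,4\alpha+2)$. Also, $\psi$ is positive and decreasing on $[s_\alpha,\infty)$. The statements about $V$ and $\varphi$ now follow by direct computation. The density $\rho$ equals $\rho_{\max}$ on the support of $V$. Multiplying \eqref{eq:pde} by $\rho/\varphi$ and integrating by parts therefore gives \eqref{eq:energy}.

Since $\psi''(s_\alpha)<0$ and $\psi'<0$ beyond $s_\alpha$, the root $s_\alpha$ is continuous in $\alpha$. As $\alpha\to0$ we have $\psi'\to-\frac12e^{-s/2}$ locally uniformly, so $s_\alpha\to0$ and $\kappa(\alpha)\to0$. By \eqref{eq:pde}, $\sqrt\rho$ is a positive eigenfunction of $-\frac12\Delta+\frac18|u|^2-\frac12+V$ with eigenvalue $\alpha$. Hence $\alpha$ is the lowest eigenvalue. Let $\tilde V,\tilde\rho$ belong to another parameter $\tilde\alpha$, and use $\sqrt{\tilde\rho}$ as a test function. We get
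\[
\alpha\le\tilde\alpha+\int(V-\tilde V)\tilde\rho\le\tilde\alpha+(\kappa(\alpha)-\kappa(\tilde\alpha))\tilde\rho_{\max},
\]
so $\kappa$ is strictly increasing. The same argument with $\tilde\alpha=0$, $\tilde V=0$ and the standard Gaussian density gives $\kappa(\alpha)\ge2\pi\alpha$. Thus $\kappa$ is unbounded.
\end{proof}

\section{The Impossibility Result}\label{sec:lower}
In this section, the instructions are arbitrary. We first bound the cost of avoiding home for an agent whose position is uniformly distributed. Then we steer the agent so that her rescaled position has density $\rho$, and we add up the costs.

An \emph{epoch} is a time interval of large length $N$ whose endpoints are not live. We put $J=\ln N$ and $\Lambda=\ln J$. A quantity is \emph{negligible} if it is $O(N^{-j})$ for every $j$. A \emph{block} is a subinterval $I=[s_0,s_0+n]$ of the epoch whose endpoints are not live and whose length satisfies $N^{0.8}\le n\le N^{0.9}$. We write $P_I=P_{s_0,s_0+n}$, and we abbreviate conditioning on $S_{s_0}=a$ and $S_{s_0+n}=b$ by ``$\mid a,b$''. Here the walk may be started at time $s_0$ from any admissible $a$. Let
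\[
h(a,b)=\Pr(\text{home is visited during }I\mid a,b).
\]
A pair $(a,b)$ of admissible points is \emph{typical} if $|b-a|\le J\sqrt n$. We define a measure on these pairs, and the \emph{cost} of $I$, by
\[
\int_Ig=\sum_{(a,b)\text{ typical}}P_I(b-a)\,g(a,b),\qquad\cL(I)=\int_I\ln\frac1{1-h}.
\]
If $W\ge0$ is a function of the steps, then summing over $a$ shows that, for all $s\in I$ and all $z$,
\begin{equation}\label{eq:transl}
\int_I\E[W\one_{S_s=z}\mid a,b]\le\E W .
\end{equation}
Steps 1 to 4 prove the following bound.

\begin{proposition}\label{prop:cost}
Every sufficiently long epoch can be cut into blocks such that
\[
\sum_I\cL(I)\le\frac N2\bigl(\gamma+2J^{-5/4}\bigr).
\]
\end{proposition}

\subsection{Step 1: Rerouting Around Home}
We begin with a crude estimate that is useful when $h$ is close to $1$.

\begin{claim}\label{cl:detour}
If two cells other than home are joined by a walk of length $r$ whose steps are not all equal, then they are joined by a walk of length $r$ that avoids home.
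\end{claim}
\begin{proof}
Deleting home changes the distance of the two cells only if home lies between them on a horizontal or vertical line. In that case the distance grows by $2$, and the given walk is longer than the original distance by at least $2$. Now pad a shortest path that avoids home with back-and-forth steps.
\end{proof}

For a non-live time $s\in I$, let $r_s$ be the least even $r\ge2$ such that the agent's $r$ steps after time $s$ are not all equal. If less time than that remains in $I$, let $r_s$ be the remaining time. Clearly $\Pr(r_s>r)\le Ce^{-cr}$. Let $Z$ be the sum of $r_s$ over the times $s\in I$ at which the agent is adjacent to home.

\begin{lemma}\label{lem:repair}
Typical pairs satisfy $\ln\frac1{1-h(a,b)}\le C+C\,\E[Z\mid a,b]$. Moreover, $\cL(I)\le Cn$.
\end{lemma}
\begin{proof}
Let $B$ be the event that the last two steps in $I$ differ. By Lemma~\ref{lem:llt}, $\Pr(B\mid a,b)\ge c$. Scan a path in $B$ from left to right. Whenever it is adjacent to home at a time $s$ before the end, replace the next $r_s$ steps using Claim~\ref{cl:detour}, and resume the scan at time $s+r_s$. The new path avoids home and has the same endpoints. If $Z'\le Z$ steps were replaced, its probability is at least $(p/4)^{Z'}$ times that of the old path.

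Given the new path, the old one is determined by the list of the replaced words, because each replacement starts at the next time at which the new path is adjacent to home. None of these lists is a proper prefix of another. There are at most $4^r$ words of length $r$, and $\sum_{r\ge2}4^r8^{-r}\le1$. So the sum of $8^{-Z'}$ over the preimages of any path is at most $1$. It follows that $1-h(a,b)\ge\E[(p/32)^Z\one_B\mid a,b]$, and Jensen's inequality conditionally on $B$ gives the first statement.

Distinguishing $h\le1/2$ from $h>1/2$, we obtain $\ln\frac1{1-h}\le Ch+C\,\E[Z\mid a,b]$. The second statement now follows from \eqref{eq:transl}.
\end{proof}

\subsection{Step 2: A Dense Search Must Revisit Places}
The difference between $\ln\frac1{1-h}$ and $h$ is about $h^2/2$. It is significant when the search is dense on the scale of the block. This step, which is purely analytic, shows that the density drops from one scale to the next unless the search returns to places it has already seen.

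Let $\zeta:\R\to\R^2$ and $k:\R\to[0,1]$ be measurable, with $k$ supported in an interval of length $N$. Let $\nu=\int k(t)\delta_{(t,\zeta(t))}\,dt$, a measure on $\R\times\R^2$. Put
\[
H_u(x)=\frac{e^{-|x|^2/(4u)}}{4\pi u},\qquad G_n(u,x)=e^{-u/n}H_u(x).
\]
All kernels $G(u,x)$ are understood to vanish for $u\le0$. Define
\[
F_n=\frac{\|G_n*\nu\|_{L^2(\R^3)}^2}{nN},\qquad
\cB[G]=\frac1N\iint k(s)k(t)\,G\bigl(t-s,\zeta(t)-\zeta(s)\bigr)\,ds\,dt .
\]
The quantity $F_n$ measures the density of the search on the time scale $n$. It is non-decreasing in the weights $k$.

Let $\Pi(\omega,\xi)=|\hat\nu(\omega,\xi)|^2/((2\pi)^3N)$. Plancherel's theorem in the time variable gives $\int\Pi\,d\omega\le(2\pi)^{-2}$ for every $\xi$. After integration over $\xi$, it also gives
\[
\tfrac1N\|G*\nu\|_2^2=\int\Pi\,|\hat G|^2,\qquad\cB[G]=\int\Pi\,\operatorname{Re}\hat G .
\]
We only use these formulas when $\sup_\omega|\hat G|^2$, respectively $\sup_\omega|\hat G|$, is integrable in $\xi$. Since $\hat G_n=(1/n+|\xi|^2+i\omega)^{-1}$, we have
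\begin{equation}\label{eq:F}
F_n=\frac1n\int\Pi\,\mu_n\le\frac1{4\pi},\qquad\text{where }\mu_n=\frac1{\omega^2+(1/n+|\xi|^2)^2}.
\end{equation}

\begin{proposition}\label{prop:crowd}
Let $0<100n_-\le n_+\le N$ and $\cR=\cB[G_{n_+}-G_{n_-}]$. Then, for an absolute constant $c>0$,
\[
F_{n_+}\le F_{n_-}-cF_{n_-}^{5/3}+2\cR+\sqrt{n_-/n_+}.
\]
\end{proposition}
\begin{proof}
As $\operatorname{Re}\hat G_n=(1/n+|\xi|^2)\mu_n$, we have
\begin{equation}\label{eq:balance}
F_{n_+}=F_{n_-}+\cR-\cD,\qquad\text{where }\cD=\int\Pi\,|\xi|^2(\mu_{n_+}-\mu_{n_-}).
\end{equation}
Both $\cR$ and $\cD$ are non-negative. Put $\tau=\cR+\cD+\sqrt{n_-/n_+}$. It suffices to prove that $F_{n_-}\le C\tau^{3/5}$, and we may assume $\tau\le1$. Let $n=\sqrt{n_-n_+}$ and $\lambda=1/n$. We first note that
\begin{equation}\label{eq:E}
\int\Pi\,\min(|\xi|^2,\lambda)\,\mu_n\le C\tau .
\end{equation}
Indeed, where $\omega^2+|\xi|^4\le(10n_-)^{-2}$ we have $\mu_n\le\mu_{n_+}\le2(\mu_{n_+}-\mu_{n_-})$. So this region contributes at most $2\cD$. Elsewhere $\mu_n\le C(1/n_-+|\xi|^2)^{-2}$, which contributes at most $C\lambda n_-$.

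For a time interval $A$, let $g_A=\int_Ak(s)H_n(\cdot-\zeta(s))\,ds$. This is a non-negative function on $\R^2$ with integral at most $|A|$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^2)$, and $\langle\cdot\rangle$ for $\frac1N\int\cdot\,dt$. Let $\tilde F=\lambda\langle\|g_{[t,t+n]}\|^2\rangle$. We claim that, for $0<r\le n$,
\begin{equation}\label{eq:three}
\bigl\langle\|\nabla g_{[t,t+r]}\|^2\bigr\rangle\le C\tau,\qquad
\bigl\langle(g_{[t-n,t]},g_{[t,t+n]})\bigr\rangle\le Cn\tau,\qquad
F_{n_-}\le C\tilde F+C\tau .
\end{equation}

The first average is at most $C\int\Pi\,|\xi|^2e^{-2n|\xi|^2}/(\omega^2+\lambda^2)$. This is bounded by \eqref{eq:E}, because $e^{-n|\xi|^2}/(\omega^2+\lambda^2)\le C\mu_n$ and $|\xi|^2e^{-n|\xi|^2}\le\min(|\xi|^2,\lambda)$.

The second average equals $\cB[\min(u,2n-u)_+H_{2n}]\le C\cB[ue^{-\lambda u}H_{2n}]$. We compare this with $\cB[uG_n]$. The Fourier transforms of the two kernels differ by
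\[
\Bigl|\frac{e^{-2n|\xi|^2}}{(\lambda+i\omega)^2}-\frac1{(\lambda+|\xi|^2+i\omega)^2}\Bigr|\le Cn\min(|\xi|^2,\lambda)\,\mu_n .
\]
(For $|\xi|^2\le\lambda$ use the mean value theorem, and otherwise bound the two terms separately.) Furthermore, $uG_n\le Cn(G_{n_+}-G_{n_-})$ pointwise, so $\cB[uG_n]\le Cn\cR$. Together with \eqref{eq:E}, this gives the second bound.

For the third bound, \eqref{eq:balance} for the pair $(n_-,n)$ shows that $F_{n_-}\le F_n+\cD$. Splitting the integral \eqref{eq:F} at $|\xi|^2=\lambda$ gives
\[
F_n\le C\tau+C\lambda\int\Pi\,\frac{e^{-2n|\xi|^2}}{\omega^2+\lambda^2}=C\tau+\frac{C\lambda}N\bigl\|(e^{-\lambda u}H_{2n})*\nu\bigr\|_2^2 .
\]
At time $t$, the last convolution is at most $\sum_{j\ge0}e^{-j}g_{[t-(j+1)n,\,t-jn]}$. The triangle inequality now completes the proof of \eqref{eq:three}.

We turn to the isoperimetric argument. Let $M=\lceil\tau^{-1/5}\rceil$. Cut $[t,t+n]$ into $M$ equal intervals, and let $g=g_1+\dots+g_M$ be the corresponding decomposition of $g=g_{[t,t+n]}$. Put $B=\sum_i(g_i,g-g_i)=2\sum_i(g_i,\sum_{j>i}g_j)$. By \eqref{eq:three}, $\langle B\rangle\le CMn\tau$. Let $\chi:[0,1]\to[0,1]$ be smooth, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[\frac34,1]$. Define $f_i=g^2\chi(g_i/g)$, with $f_i=0$ if $g$ vanishes identically. Then, pointwise,
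\[
g_i^2-3g_i(g-g_i)\le f_i\le4g_i^2,\qquad
|\nabla f_i|\le Cg|\nabla g|\one_{g_i>g/2}+C\sqrt{g_i(g-g_i)}\,|\nabla g_i| .
\]
H\"older's inequality and the planar Sobolev inequality $\|f_i\|\le\int|\nabla f_i|$ give
\[
\int f_i\le\Bigl(\int f_i^{1/2}\Bigr)^{2/3}\|f_i\|^{2/3}\le\Bigl(\frac{2n}M\int|\nabla f_i|\Bigr)^{2/3}.
\]
The sets $\{g_i>g/2\}$ are disjoint. Summing over $i$, and using concavity and the Cauchy--Schwarz inequality, we get
\[
\|g\|^2\le4B+\sum_i\int f_i\le4B+C\Bigl(\frac{n^2}M\Bigr)^{1/3}\Bigl(\|g\|\,\|\nabla g\|+\Bigl(B\sum_i\|\nabla g_i\|^2\Bigr)^{1/2}\Bigr)^{2/3}.
\]
We average over $t$, which effectively ranges over an interval of length at most $2N$. By \eqref{eq:three},
\[
\tilde F\le CM\tau+C(\tilde F\tau/M)^{1/3}+CM^{1/3}\tau^{2/3}.
\]
Hence $\tilde F\le C(M\tau+\sqrt{\tau/M}+M^{1/3}\tau^{2/3})\le C\tau^{3/5}$, and so $F_{n_-}\le C\tau^{3/5}$.
\end{proof}

\subsection{Step 3: Bounding the Cost on a Given Scale}
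From now on, $F_n(m)$ denotes $F_n$ for the following data. For every live time $s$ of the epoch and $t\in[s,s+1)$, we set $k(t)=k_s^m$ and $\zeta(t)=4z_s/\sigma_2$. Elsewhere $k=0$. Sums $\sum_sk_s^m$ run over the live times of the epoch, unless another range is given.

\begin{lemma}\label{lem:scale}
Let $n$ be even, $N^{0.8}\le n\le N^{0.85}$ and $N^{0.8}\le m\le n/J^{20}$. Then the epoch can be cut into blocks such that
\[
\sum_I\cL(I)\le\sum_sk_s^m+C\Lambda N\bigl(F_n(m)+J^{-3}\bigr).
\]
\end{lemma}
\begin{proof}
Consider a block $I=[s_0,s_0+n]$ and a typical pair $(a,b)$. For $s\in I$, let $d_s$ be the distance from $s$ to the nearer end of $I$, and let $e_s\in\{a,b\}$ be the position at that end. Call $s$ \emph{inner} if $d_s\ge n/J^3$, and \emph{outer} otherwise. We claim that if $s$ is inner and the event $A$ is determined by the $m$ steps after time $s$, then, up to a negligible additive error,
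\begin{equation}\label{eq:bridge}
\Pr(S_s=z,\ A\mid a,b)\le\frac{C\,\Pr(A)}{d_s}\exp\Bigl(\frac{|b-a|^2}{10n}-\frac{c|z-e_s|^2}{d_s}\Bigr).
\end{equation}
Indeed, $P_I(b-a)\ge e^{-CJ^2}$. So we may discard the paths with $|S_s-a|>J^2\sqrt n$ or $|S_{s+m}-S_s|>J^2\sqrt m$, which have probability at most $Ce^{-cJ^4}$. For the other paths, Lemma~\ref{lem:llt} applies on $[s_0,s]$ and on $[s+m,s_0+n]$. In the second Gaussian density, replace $(s+m,S_{s+m})$ by $(s,z)$. This changes the exponent by $O(J^7\sqrt{m/n}+J^{10}m/n)=O(1)$. We are left with $C\,\Pr(A)$ times the density at $z$ of a Gaussian bridge. Its variances are of order $d_s$, and its mean is within $C|b-a|d_s/n$ of $e_s$. This gives \eqref{eq:bridge} when $c$ is small enough.

Split $Z=Z_{\rm in}+Z_{\rm out}$ according to inner and outer times. Let $h_{\rm out}(a,b)$ be the conditional probability of visiting home at an outer time, and let
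\[
h_{\rm in}(a,b)=\sum_{s\text{ inner, live}}\Pr\bigl(S_s=z_s,\text{ no visit to home in }(s,s+m]\mid a,b\bigr).
\]
By considering the last visit, we see that $h\le h_{\rm in}+h_{\rm out}$. Applying \eqref{eq:bridge} to the events $\{r_s>r\}$ with $r\le m$, and using $r_s\le n$, we find $\E[Z_{\rm in}\mid a,b]\le C\sum_{s\text{ inner}}1/d_s\le C\Lambda$. If $h\le1/2$, then $\ln\frac1{1-h}\le h+h^2$. If $h>1/2$, we use Lemma~\ref{lem:repair}. In both cases
\[
\ln\frac1{1-h}\le h+C\Lambda h^2+C\,\E[Z_{\rm out}\mid a,b].
\]
Since $h^2\le2h_{\rm in}^2+2h_{\rm out}$, it follows from \eqref{eq:transl} that
\begin{equation}\label{eq:oneblock}
\cL(I)\le\sum_{s\in I\text{ live}}k_s^m+C\Lambda\int_Ih_{\rm in}^2+C\Lambda n/J^3 .
\end{equation}

Let $W_I^+(a)$ be the sum of $k_s^md_s^{-1}e^{-c|z_s-a|^2/d_s}$ over the inner live times in the first half of $I$. Define $W_I^-(b)$ in the same way for the second half. By Lemma~\ref{lem:llt}, $\sum_wP_I(w)e^{|w|^2/(5n)}\le C$. Also, $h_{\rm in}$ vanishes unless $|a-z_{s_0}|\le n$. So \eqref{eq:bridge} gives, up to a negligible error,
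\[
\int_Ih_{\rm in}^2\le C\sum_aW_I^+(a)^2+C\sum_bW_I^-(b)^2 .
\]
Let $G'(u,x)=e^{-u/n}H_{\beta u}(x)$ for a large constant $\beta\ge1$. Then $W_I^-(b)\le C(G'*\nu)(t,4b'/\sigma_2)$ whenever $|t-(s_0+n)|\le1$ and $|b'-b|\le1$. The same holds for $W_I^+$ with time reversed. Since $|\hat G'|^2\le\mu_n$, the sum of $\int_Ih_{\rm in}^2$ over \emph{all} blocks of length $n$ is at most $CnNF_n(m)$, up to a negligible error.

There are $n/2$ residue classes of non-live times modulo $n$. So for one of them, the blocks that start in this class contribute at most $CNF_n(m)$ plus a negligible error. Cut the epoch at the times of this class, and merge the incomplete pieces at the two ends with their neighbours. The merged blocks cost $O(n)$ by Lemma~\ref{lem:repair}. Summing \eqref{eq:oneblock} over the other blocks proves the lemma.
\end{proof}

\subsection{Step 4: Choosing the Scale}
Put $\eps=J^{-5/4}$ and $n_i=2\lceil N^{0.8}\rceil\lceil J^{20}\rceil^i$. We consider the indices $i\ge1$ with $n_i\le N^{0.85}$, of which there are at least $cJ/\Lambda$. Define
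\[
\phi_i=F_{n_i}(n_{i-1}),\qquad\Gamma_i=\gamma+\eps-\frac2N\sum_sk_s^{n_{i-1}} .
\]
The sequence $\Gamma_i$ is non-decreasing, and $\eps/2\le\Gamma_i\le2$ by Lemma~\ref{lem:straight}. It measures the efficiency that has been lost through revisits.

\begin{claim}\label{cl:rec}
We have $\phi_{i+1}\le\phi_i-c\phi_i^{5/3}+C\Lambda(\Gamma_{i+3}-\Gamma_i)+CJ^{-10}$.
\end{claim}
\begin{proof}
Write $m=n_{i-1}$ and $m'=n_{i+2}$. Monotonicity in the weights gives $\phi_{i+1}\le F_{n_{i+1}}(m)$. We apply Proposition~\ref{prop:crowd} with the weights $k^m$, $n_-=n_i$ and $n_+=n_{i+1}$. It remains to bound $\cR$. Its kernel is at most $1/n_i$, so time lags up to $2mJ^2$ contribute $O(J^{-18})$. Lags above $m'-1$ contribute a negligible amount. It is therefore enough to show that, for each live $s$ and up to a negligible error,
\begin{equation}\label{eq:revisit}
\sum_t\frac{k_s^mk_t^m}{t-s}\exp\Bigl(-\frac{2|z_t-z_s|^2}{\sigma_2^2(t-s)}\Bigr)\le C\Lambda\bigl(k_s^m-k_s^{m'}\bigr),
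\end{equation}
where $t$ runs over the live times with $mJ^2\le t-s\le m'$.

Start the agent at home at time $s$, and let $A$ be the event that she does not return during $(s,s+m]$. Let $W$ count the times $t$ in the above range at which she is home and then stays away for $m$ steps. The counted times are more than $m$ apart. So, given the time of her first return, $W$ has expectation at most $1+\sum_{u=m}^{m'}C/u\le C\Lambda$. Hence $\E[W\one_A]\le C\Lambda(k_s^m-k_s^{m'})$. On the other hand,
\[
\E[W\one_A]=\sum_tk_t^m\,\E\bigl[\one_AP_{s+m,t}(z_t-S_{s+m})\bigr].
\]
Except with negligible probability, $|S_{s+m}-z_s|\le J\sqrt m\le\sqrt{t-s}$. If $|z_t-z_s|\le J\sqrt{t-s}$, Lemma~\ref{lem:llt} therefore shows that the term for $t$ is at least $c$ times the corresponding term of \eqref{eq:revisit}, up to a negligible error. The other terms of \eqref{eq:revisit} are negligible.
\end{proof}

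\begin{proof}[Proof of Proposition~\ref{prop:cost}]
For each $i$, Lemma~\ref{lem:scale} provides blocks with
\[
\frac2N\sum_I\cL(I)\le\gamma+\eps-\Gamma_i+C_1\Lambda(\phi_i+J^{-3}).
\]
We are done if $C_1\Lambda\phi_i\le\Gamma_i$ for some $i$, so suppose that this never happens. Then $\phi_i\ge c\eps/\Lambda$, and the last term in Claim~\ref{cl:rec} is absorbed by $c\phi_i^{5/3}$. Thus, for a suitable constant $C_2$, the numbers $y_i=\phi_i-C_2\Lambda(\Gamma_i+\Gamma_{i+1}+\Gamma_{i+2})$ satisfy $y_{i+1}\le y_i-c\phi_i^{5/3}$. Our assumption also gives $|y_i|+\eps\le C\Lambda^2(\phi_i+\phi_{i+1}+\phi_{i+2})$. Consequently
\[
y_{i+3}\le y_i-c\Lambda^{-4}(|y_i|+\eps)^{5/3}.
\]
So for each $v>0$, at most $2+C\Lambda^4v^{-2/3}$ multiples $i$ of $3$ satisfy $v\le|y_i|+\eps<2v$. We always have $\eps\le|y_i|+\eps\le C\Lambda$. Summing over dyadic $v$ shows that there are only $O(\Lambda^4\eps^{-2/3})=O(\Lambda^4J^{5/6})$ indices. For large $N$ this is less than $cJ/\Lambda$, a contradiction.
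\end{proof}

\subsection{Step 5: A Way to Stay Lost}
\begin{proposition}\label{prop:lower}
Every sequence of instructions satisfies $\Pr(T>t)\ge c(D/(D+t))^{\alpha(p)}$.
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:profile} with $\alpha=\alpha(p)$, and write $\kappa=\kappa(\alpha)$. Let $t_0$ be the first non-live time that is at least $D-1$ and at least a large constant. Thus $t_0=D-1$ or $t_0=O(1)$. Cut $[t_0,\infty)$ into epochs, where an epoch starting at time $t$ has length $2\lceil t^{0.9}\rceil$. Cut each epoch into blocks by Proposition~\ref{prop:cost}, and call the blocks $I_j=[t_j,t_{j+1}]$. In an epoch starting at $t$, their lengths lie between $t^{0.72}$ and $3t^{0.81}$. It suffices to show that $-\ln\Pr(T>t_l)\le\alpha\ln(t_l/t_0)+C$ whenever $t_l$ is the end of an epoch.

\emph{A comparison process.} Write $\Sigma_{0,t}=\diag(v_1(t),v_2(t))$, interpolated linearly between integers. On a separate probability space, with law $\mathbf P$ and expectation $\mathbf E$, let $B$ be a planar Brownian motion. For $t\ge t_0$, let $Y$ solve
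\[
dY^i_t=\frac{\dot v_i}{\sqrt{v_i}}\,\partial_i\ln\varphi(\tilde Y_t)\,dt+\sqrt{\dot v_i}\,dB^i_t,\qquad\tilde Y^i_t=\frac{Y^i_t}{\sqrt{v_i(t)}},
\]
where $\tilde Y_{t_0}$ has density $\rho$. The field $\nabla\ln\varphi$ is bounded and Lipschitz. So the equation is well posed, and the drift is $O(t^{-1/2})$. The generator of $\tilde Y$ is $g\mapsto\sum_i\frac{\dot v_i}{2v_i}\rho^{-1}\partial_i(\rho\,\partial_ig)$, and each summand preserves $\rho$. Hence $\tilde Y_t$ has density $\rho$ at all times, whatever the instructions are. By \eqref{eq:det}, the density of $Y_t$ is at most $\rho_{\max}/(\sigma_1\sigma_2t)$.

Let $a_j$ be the admissible point for time $t_j$ that is nearest to $Y_{t_j}$. If $|Y_{t_j}|>t_j^{0.55}$, we take one nearest to $0$ instead. Define
\[
P^\dagger(a)=\Pr(S_{t_0}=a,\ T>t_0),\qquad P_j^\dagger(a,b)=P_{I_j}(b-a)(1-h(a,b)).
\]
With $n=|I_j|$, the grid cells that correspond to $a_j$ and $a_{j+1}$ are at distance at most $(1-p)n+O(t_j^{0.55})\le n-2$. So Claim~\ref{cl:detour} shows that $P_j^\dagger(a_j,a_{j+1})\ge(p/4)^n$ always holds. In the same way, $P^\dagger(a_0)\ge(p/4)^{t_0}$.

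Let $q$ be the law of $a_0$, and let $q_j$ be the conditional law of $a_{j+1}$ given $Y_{t_j}$. Let $\bar q_j$ be the same conditional law when the drift is switched off during $I_j$. Integrating out $a_l,a_{l-1},\dots,a_0$ in turn gives
\[
\Pr(T>t_l)\ge\mathbf E\Bigl[\frac{P^\dagger(a_0)}{q(a_0)}\prod_{j<l}\frac{P_j^\dagger(a_j,a_{j+1})}{q_j(a_{j+1})}\Bigr].
\]
By Jensen's inequality,
\begin{equation}\label{eq:entropy}
-\ln\Pr(T>t_l)\le\mathbf E\ln\frac{q(a_0)}{P^\dagger(a_0)}+\sum_{j<l}\mathbf E\ln\frac{q_j(a_{j+1})}{\bar q_j(a_{j+1})}+\sum_{j<l}\mathbf E\ln\frac{\bar q_j(a_{j+1})}{P_j^\dagger(a_j,a_{j+1})} .
\end{equation}

\emph{The cost of starting.} The first term is at most $C$. This is clear if $t_0=O(1)$. If $t_0=D-1$, then home is out of reach until time $t_0$. Lemma~\ref{lem:llt} then gives $P^\dagger(a_0)\ge ct_0^{-1}e^{-C|a_0|^2/t_0}$, while $q\le C/t_0$ and $\mathbf E|a_0|^2\le Ct_0$.

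\emph{The cost of steering.} Relative entropy does not increase under measurable maps. By Girsanov's theorem, the first sum is therefore at most
\begin{equation}\label{eq:steer}
\frac12\sum_{i=1}^2\int_{t_0}^{t_l}\frac{\dot v_i}{v_i}\,dt\int(\partial_i\ln\varphi)^2\rho=(\alpha-\kappa\rho_{\max})\ln\frac{t_l}{t_0}+O(1).
\end{equation}
Here we used \eqref{eq:energy} and $\sigma_2^2t\le v_i(t)\le\sigma_1^2t$.

\emph{The cost of avoiding home.} Consider a block $I_j$ of length $n$ in an epoch $[t,t+N]$. Let $A_j$ be the event that the following three conditions hold:
\begin{itemize}
\item $|Y|\le t^{0.55}/2$ at both ends of the block;
\item $|Y_{t_{j+1}}-Y_{t_j}|\le J\sqrt n/2$;
\item the Girsanov density of $Y$ on $I_j$, relative to the process without drift, is at most $1+t^{-0.05}$.
\end{itemize}
The density $\rho$ has Gaussian tails, and the logarithm of the Girsanov density has quadratic variation $O(n/t)=O(t^{-0.19})$. So $A_j$ fails with negligible probability. The logarithm in the last sum of \eqref{eq:entropy} is always at most $Cn$, so the complement of $A_j$ contributes at most a negligible amount.

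On $A_j$, the pair $(a_j,a_{j+1})$ is typical. The set of points that are rounded to a given admissible point has area $2$. So Lemma~\ref{lem:llt} gives
\[
\bar q_j(a_{j+1})\le(1+CJ^3n^{-1/2})\,P_{I_j}(a_{j+1}-a_j).
\]
(The truncation adds at most $e^{-ct^{1.1}/n}$, which is absorbed because $P_{I_j}(a_{j+1}-a_j)\ge e^{-CJ^2}$.) For the same reason, typical pairs satisfy
\[
\mathbf P(A_j,\ a_j=a,\ a_{j+1}=b)\le(1+Ct^{-0.05})\frac{2\rho_{\max}}{\sigma_1\sigma_2t}P_{I_j}(b-a).
\]
The $j$-th term of the last sum is thus at most $CJ^3n^{-1/2}+(1+Ct^{-0.05})\frac{2\rho_{\max}}{\sigma_1\sigma_2t}\cL(I_j)$. The errors $J^3n^{-1/2}$ amount to $O(t^{-1.08}\ln^3t)$ per time step, so their sum is bounded. By Proposition~\ref{prop:cost} and \eqref{eq:alpha}, the last sum in \eqref{eq:entropy} is at most
\[
C+\sum_{\text{epochs}}\frac Nt\bigl(\kappa\rho_{\max}+C(\ln t)^{-5/4}\bigr)\le\kappa\rho_{\max}\ln\frac{t_l}{t_0}+C .
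\]
Adding \eqref{eq:steer} completes the proof.
\end{proof}

\section{Finding Home at the Optimal Rate}\label{sec:upper}
Our strategy is tuned to a parameter $p_0\in(0,1)$, and we analyse it for $0<p\le p_0$. In this section, $\varphi$, $V$ and $\kappa$ belong to $\alpha=\alpha(p_0)$, and constants may also depend on $p_0$. A quantity is negligible if it is $O(t^{-j})$ for every $j$. Put
\[
M=\frac{\diag(\sigma_1(p_0),\sigma_2(p_0))}{1-p_0},\qquad
\theta_i=\frac{\sigma_i(p)^2(1-p_0)^2}{\sigma_i(p_0)^2(1-p)^2},\qquad
\eta=\frac{\gamma(p)(1-p_0)^2}{\gamma(p_0)(1-p)^2}.
\]
The numbers $\theta_i$ and $\eta$ compare the actual noise and search efficiency with the ones we planned for, and they equal $1$ if $p=p_0$. The functions $(1-p)^{-2}$ and $(3-2p)(1-p)^{-2}$ are increasing, and $\gamma$ is non-increasing. Hence
\begin{equation}\label{eq:theta}
\theta_i\le p/p_0,\qquad\eta\ge(1-p_0)^2/(1-p)^2 .
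\end{equation}

\subsection{Step 1: The Strategy}
The strategy runs in consecutive phases, the first of which starts at a sufficiently large time. In each phase, the instructions form a closed walk from a fixed \emph{base}. We use coordinates for the instructions in which the base is $0$. For a phase starting at time $t$, let
\[
L=t^{0.9},\qquad w=\lceil t^{0.12}\rceil,\qquad\delta=t^{-0.01}.
\]
Let $V_t$ equal $V+A$ within distance $2\delta$ of the rim, and $V$ elsewhere. The constant $A$ depends only on $p_0$ and will be fixed in Step 3. For $v\in w\Z^2$, put
\[
m_v=\Bigl\lceil\frac{wL}{2t}\cdot\frac{V_t(M^{-1}v/\sqrt t)}{\kappa\det M}\Bigr\rceil=O(t^{0.02}).
\]
Take a square of $w\Z^2$, centred at the base and with side length $\Theta(\sqrt t)$, that contains all $v$ with $m_v>0$. The instructions are as follows.
\begin{enumerate}
\item Follow a closed walk of length $2\lceil t^{0.88}\rceil$ that visits every cell within distance $\ln t$ of the base.
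\item Go to a corner of the square along two straight lines. Traverse its rows in order, in alternating directions. At each of its points $v$, make $m_v$ \emph{round trips}, each consisting of $w$ steps east and $w$ steps west.
\item Return to the base along two straight lines.
\end{enumerate}
Since $\int V_t=\kappa+O(\delta)$, the round trips take $L(1+O(\delta))$ steps. All other parts take $O(t^{0.88})$ steps. So the phase ends at a time $t'$ with
\begin{equation}\label{eq:phase}
t'-t=L(1+O(\delta)),\qquad\Sigma_{t,t'}=L\bigl(\diag(\sigma_1(p)^2,\sigma_2(p)^2)+O(\delta)\bigr).
\end{equation}

\subsection{Step 2: The Chance of Success in One Phase}
At the start of a phase, define the rescaled position of the agent by
\[
u_t=\frac{M^{-1}(X_t-\home)}{(1-p)\sqrt t}.
\]

\begin{proposition}\label{prop:phase}
Given $u_t=u$, the agent visits home during the phase with probability at least
\[
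\frac Lt\Bigl(\eta\inf_{|u'-u|<\delta}V_t(u')-C\delta\Bigr).
\]
\end{proposition}
\begin{proof}
We may assume that $t$ is large and that the infimum is positive. Call a live time $s$ during a round trip \emph{good} if the next $\lceil t^{0.1}\rceil$ instructions are equal. Each round trip contains $w(1-O(\delta))$ good times.

Suppose that the agent is home at a good time $s$. She returns within $t^{0.1}$ steps with probability at most $1-\gamma(p)$. For $n\ge t^{0.1}$, a return at a time $s'\in[s+n,s+2n]$ has probability $O(1/n)$. This probability is negligible unless $|x_{s'}-x_s|\le\sqrt n\ln t$. In parts 2 and 3, the instructions spend $O(t^{0.02}(r+r^2/w))$ steps in any disc of radius $r\ge1$. So the times $s'\in[s+n,s+2n]$ of the phase contribute $O(t^{0.02}(n^{-1/2}+w^{-1})\ln^2t)=O(t^{-0.03}\ln^2t)$. Summing over dyadic $n$, we see that she does not return during the phase with probability at least $\gamma(p)-C\delta$. Decomposing by the last visit shows that the probability of visiting home is at least
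\begin{equation}\label{eq:last}
(\gamma(p)-C\delta)\sum_{s\text{ good}}\Pr(X_s=\home\mid u_t=u).
\end{equation}

Let $v^*=-\sqrt t\,Mu$, so that $X_s-\home$ has conditional mean $(1-p)(x_s-v^*)$. The points of $w\Z^2$ within distance $2\sqrt L\ln t$ of $v^*$ lie in $O(t^{0.33}\ln t)$ consecutive rows, and each row takes $O(t^{0.52})$ steps. Their round trips therefore take place in a window of $O(t^{0.85}\ln t)$ steps. Because of part 1, the window starts at a time $t+n$ with $t^{0.88}\le n\le2L$. Let $\Sigma=\Sigma_{t,t+n}$. If $|v-v^*|\le\sqrt n\ln t$ and $s$ is a good time of a round trip from $v$, then Lemma~\ref{lem:llt} gives
\[
\Pr(X_s=\home\mid u_t=u)=2\,\cN_\Sigma\bigl((1-p)(v-v^*)\bigr)(1+O(\delta)).
\]
The Riemann sum $w^2\sum_v\cN_\Sigma((1-p)(v-v^*))$ over these $v$ equals $(1-p)^{-2}+O(\delta)$. Moreover, $M^{-1}v/\sqrt t$ is within distance $\delta$ of $-u$, and $V_t$ is even. So the sum in \eqref{eq:last} is at least
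\[
(1-C\delta)\,\frac Lt\cdot\frac{\inf_{|u'-u|<\delta}V_t(u')}{(1-p)^2\kappa\det M}.
\]
Finally, $\kappa\det M=\gamma(p_0)/(1-p_0)^2$ by \eqref{eq:alpha}.
\end{proof}

\subsection{Step 3: A Potential Function}
Let $\Phi_t=t^\alpha\varphi(u_t)\one_{T>t}$. Define $Q(u)=\varphi(u)$ if $u$ is within distance $\delta$ of the rim, and otherwise
\[
Q(u)=\frac12\sum_{i=1}^2(1-\theta_i)\,\partial_i^2\varphi(u)-(1-\eta)V(u)\varphi(u).
\]

\begin{proposition}\label{prop:potential}
For a suitable $A=A(p_0)$, every phase $[t,t']$ with $t$ large satisfies
\[
\E[\Phi_{t'}]\le(1+C\delta L/t)\,\E[\Phi_t]-Lt^{\alpha-1}\,\E[Q(u_t)\one_{T>t}].
\]
\end{proposition}
\begin{proof}
Condition on $T>t$ and $u_t=u$. Then $u_{t'}=\sqrt{t/t'}\,(u+\xi)$, where $\xi$ is centred. By \eqref{eq:phase}, its covariance is $\frac Lt(\diag(\theta_1,\theta_2)+O(\delta))$. Except with negligible probability, $|\xi|\le t^{-0.05}\ln t$. The ratio $\varphi(u_{t'})/\varphi(u)$ is always bounded by a power of $t$, so the exceptional event can be ignored.

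If $u$ is further than $\delta$ from the rim, Taylor's formula and Proposition~\ref{prop:profile} give
\[
\E\bigl[(t'/t)^\alpha\varphi(u_{t'})\bigr]=\varphi+\frac Lt\Bigl(\alpha\varphi-\frac12u\cdot\nabla\varphi+\frac12\sum_i\theta_i\partial_i^2\varphi+O(\delta\varphi)\Bigr),
\]
where the right-hand side is evaluated at $u$. Near the rim, $\nabla\varphi$ is Lipschitz. So there the same expectation is at most $(1+A_0L/t)\varphi(u)$ for large $t$, and $A_0$ depends only on $p_0$ because $\theta_i\le1$. We choose $A=(A_0+1)/(1-p_0)^2$, so that $\eta A\ge A_0+1$.

Outside the exceptional event, $(t'/t)^\alpha\varphi(u_{t'})=(1+O(\delta))\varphi(u)$. Now we remove the paths that visit home, using Proposition~\ref{prop:phase}. Away from the rim, this lowers the expectation by at least $\frac Lt(\eta V(u)-C\delta)\varphi(u)$, since $V$ is Lipschitz on each side of the rim. Near the rim, it lowers the expectation by at least $\frac Lt(\eta A-C\delta)\varphi(u)$. The claim follows from \eqref{eq:pde} in the first case, and from the choice of $A$ in the second.
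\end{proof}

\subsection{Step 4: Putting the Phases Together}
The sum of $\delta L/t$ over all phases is at most $C\sum_{t\ge1}t^{-1.01}$. So the product of the factors $1+C\delta L/t$ in Proposition~\ref{prop:potential} is bounded by a constant.

\begin{proposition}\label{prop:upper}
For every $0<p<1$ and $\home\neq0$, some sequence of instructions satisfies $\Pr(T>t)\le C(D/(D+t))^{\alpha(p)}$ for all $t\ge0$.
\end{proposition}
\begin{proof}
Take $p_0=p$, so that $Q\ge0$. Let the base be a cell nearest to $\home/(1-p)$. The instructions go there, and then move back and forth until the time exceeds a large constant. So the first phase starts at a time $t_1=O(D)$. At that time $X_{t_1}-\home=S_{t_1}+O(1)$, and Lemma~\ref{lem:llt} gives $\E[\Phi_{t_1}]\le CD^\alpha$. By Proposition~\ref{prop:potential}, $\E[\Phi_t]\le CD^\alpha$ at the start of every phase. Since $\varphi\ge c$, we get $\Pr(T>t)\le C(D/t)^\alpha$ at these times. The other times $t\geq t_1$ follow by monotonicity, and for $t<t_1$ the claim is trivial.
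\end{proof}

\begin{proposition}\label{prop:universal}
The strategy with $p_0=p^*$ and base at the origin satisfies $\E[T]<\infty$ for every $p<p^*$ and every $\home$.
\end{proposition}
\begin{proof}
These instructions depend on neither $p$ nor $\home$. If $p=0$, then part 1 of some phase visits home. So let $0<p<p^*$. As $\alpha=1$, we have
\[
\varphi(u)=\begin{cases}e^{|u|^2/4},&|u|^2\le6,\\ \frac14e^{3/2}(|u|^2-2),&|u|^2>6,\end{cases}
\qquad V(u)=\Bigl(\frac32-\frac{|u|^2}8\Bigr)\one_{|u|^2\le6}.
\]
By \eqref{eq:theta}, $1-\theta_i\ge(p^*-p)/p^*$ and $1-\eta\le3(p^*-p)$. Within distance $\delta$ of the rim, $Q=\varphi\ge1$. Further out, $V=0$ and $\partial_i^2\varphi=\frac12e^{3/2}$. Further in, $\partial_i^2\varphi\ge\varphi/2$ and $V\le3/2$, so
\[
Q\ge(p^*-p)\Bigl(\frac1{2p^*}-\frac92\Bigr)\varphi .
\]
Since $p^*<1/9$, we conclude that $Q\ge c>0$ everywhere. Proposition~\ref{prop:potential} now shows that all late phases satisfy
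\[
\E[\Phi_{t'}]\le(1+C\delta L/t)\,\E[\Phi_t]-c\,(t'-t)\,\Pr(T>t).
\]
In particular, $\E[\Phi_t]$ is bounded. Summing over the phases gives $\sum(t'-t)\Pr(T>t)<\infty$, and hence $\E[T]<\infty$.
\end{proof}

\end{document}
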